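# Kerov's central limit theorem by removing one box

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerov's central limit theorem describes the Gaussian fluctuations of a Plancherel random Young diagram around its limit shape. We give a short self-contained proof. We remove a random corner box and compute the law of its content twice, given the smaller diagram and given the larger one. Comparing the answers yields the Gaussian integration by parts formula up to a small term of lower degree, and induction on the degree finishes the proof. The central limit theorems for transition measures and for characters follow as corollaries.

**Contents**

- §0. Introduction
- §1. Adding and removing a box
- §2. The coordinates $Y_k$
- §3. The central limit theorem for Young diagrams
- §4. Transition measures and characters
- §5. Discussion
- References

## §0. Introduction

**Main result.** Write $\dim\lambda$ for the number of standard tableaux of shape $\lambda$. The Plancherel measure $M_n$ gives a Young diagram $\lambda$ with $n$ boxes the probability $\dim^2\lambda/n!$. Draw $\lambda$ with abscissa "column minus row" and ordinate "column plus row". Its boundary becomes the graph of a function $\lambda(x)$, which has slopes $\pm1$ and equals $|x|$ far from the origin. Kerov's theorem gives two terms in the asymptotics of this random function:

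$$
n^{-1/2}\lambda(\sqrt n\,x)\ \sim\ \Omega(x)+\frac{2}{\sqrt n}\,\Delta(x),\qquad n\to\infty. \tag{0.1}
$$

The precise statement is the joint convergence in distribution of the integrals of the fluctuation against all polynomials. This is the main result of Ivanov and Olshanski [IO, Theorem 7.1], and it is Theorem 3.1 below.

We derive it from the recursion

$$
\dim\lambda=\sum_{\mu:\ \mu\nearrow\lambda}\dim\mu \tag{0.2}
$$

and the method of moments. Here $\mu\nearrow\lambda$ means that $\lambda$ is $\mu$ with one box added.

**The curve and the process.** The curve in (0.1) is

$$
\Omega(x)=\tfrac2\pi\Big(x\arcsin\tfrac x2+\sqrt{4-x^2}\Big)\quad(|x|\le2),\qquad \Omega(x)=|x|\quad(|x|\ge2).
$$

The region between $|x|$ and $\Omega(x)$ has area $2$. The measure $\frac12\Omega''$ is the arcsine law, that is, the law of $2\cos\theta$ for $\theta$ uniform on $[0,\pi]$. The process is the random distribution

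$$
\Delta(2\cos\theta)=\frac1\pi\sum_{k\ge2}\frac{\xi_k}{\sqrt k}\sin k\theta .
$$

Throughout, $\xi_2,\xi_3,\dots$ are independent standard Gaussian variables.

**History of the result.** The limit shape is due to Logan and Shepp [LS] and to Vershik and Kerov [VK]. Kerov announced the fluctuation theorem in [Ke1], and Ivanov and Olshanski [IO] wrote out a full proof based on his notes. They first prove a central limit theorem for characters of the symmetric group, for which Hora [Ho] has another proof. They then transfer it to the shape by changes of generators in an algebra of functions on diagrams.

Śniady [Sn] and Raposo [Ra] treat much wider classes of measures, again starting from characters. Fulman [Fu] applied Stein's method to the character of a transposition. Dołęga and Féray [DF] combined his construction with the structure constants of Jack characters to obtain the Jack version of the full theorem. Moll [Mo] reaches that version through Nazarov–Sklyanin operators, enumeration of ribbon paths and de-Poissonization. Han and Xiong [HX] recently derived the analogue for the Gelfand measure from a commutator calculus for difference operators.

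**Links with loop equations.** Our argument belongs to the method of loop equations, used for random matrices by Johansson [Jo] and for discrete log-gases by Borodin, Gorin and Guionnet [BGG]. Its starting point, Corollary 1.4, is a fixed-size form of the simplest of Nekrasov's Dyson–Schwinger equations [Ne]. Grekov and Nekrasov [GN] recover $\Omega$ from that equation, taking concentration from the variational argument.

Three other ingredients are borrowed. The residue formulas of §1 are Kerov's [Ke2, Ke3]. Obtaining a Stein identity from one step in the Young graph is the idea of [Fu]. Degree bounds for the effect of such a step on polynomial functions were used by Olshanski [Ol1, Ol2]. What appears to be new is that, in the coordinates of the theorem itself, the loop equation is a triangular recursion for the moments. It therefore needs no a priori estimate, not even the limit shape.

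**Techniques.** Put $\varepsilon=n^{-1/2}$. Let $u_k$ be the Chebyshev polynomials, and let $Y_k$ be $k$ times the integral of the fluctuation against $u_{k-1}$. Remove from $\lambda$ a random box, with rescaled content $s$, and call the result $\mu$. Let $D_k$ be $u_{k-1}(s)$ minus its conditional mean given $\mu$. For any polynomial $F$ in the $Y_j$ we have $\mathbb E[F(\mu)D_k]=0$, that is,

$$
\mathbb E\big[F(\lambda)\,D_k\big]=\mathbb E\big[(F(\lambda)-F(\mu))\,D_k\big]. \tag{0.3}
$$

Now condition on $\lambda$. To first order in $\varepsilon$, the left side becomes $\varepsilon\,\mathbb E[Y_kF]$ and the right side becomes $\varepsilon k\,\mathbb E[\partial F/\partial Y_k]$. Their equality characterizes independent centered Gaussian variables with variances $k$.

**Organization of the paper.** In §1 we find the two conditional laws of $s$. In §2 we express them through the $Y_k$. In §3 we expand (0.3) and prove the theorem. In §4 we deduce the two companion theorems of [IO], and §5 contains an example and a comparison with earlier proofs.

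## §1. Adding and removing a box

The *content* of the box in row $i$ and column $j$ is $j-i$. If $\mu\nearrow\lambda$, then $c(\lambda/\mu)$ denotes the content of the added box.

**Definition 1.1.** Let $x_1<y_1<\dots<y_m<x_{m+1}$ be the local minima and maxima of $\lambda(x)$. The $x_i$ are the contents of the boxes that can be added to $\lambda$, and the $y_j$ are the contents of those that can be removed. We have $\frac12\lambda''=\sum\delta_{x_i}-\sum\delta_{y_j}$. Put

$$
G_\lambda(z)=\frac{\prod_j(z-y_j)}{\prod_i(z-x_i)} .
$$

If $\mu\nearrow\lambda$ and $c=c(\lambda/\mu)$, then

$$
\lambda(x)-\mu(x)=2\max(1-|x-c|,\,0). \tag{1.1}
$$

Half the second derivative of this function is $\delta_{c-1}-2\delta_c+\delta_{c+1}$. Hence

$$
G_\mu(z)=G_\lambda(z)\Big(1-\frac1{(z-c)^2}\Big). \tag{1.2}
$$

The next result is due to Kerov [Ke2, Ke3]. We prove it directly from (0.2).

**Proposition 1.2.** *For diagrams $\mu$ with $n-1$ boxes and $\lambda$ with $n$ boxes,*

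$$
G_\mu(z)=\sum_{\lambda:\ \mu\nearrow\lambda}\frac{\dim\lambda}{n\dim\mu}\,\frac1{z-c(\lambda/\mu)},
\qquad
z-\frac1{G_\lambda(z)}=\sum_{\mu:\ \mu\nearrow\lambda}\frac{n\dim\mu}{\dim\lambda}\,\frac1{z-c(\lambda/\mu)} .
$$

*Proof.* Let $a(\mu,\lambda)\ne0$ be the residue of $G_\mu$ at $c(\lambda/\mu)$. By (1.2), the residue of $-1/G_\lambda$ at the same point is $1/a(\mu,\lambda)$. Iterating (1.2) from $G_\varnothing=1/z$ gives $z-1/G_\lambda=n/z+O(z^{-2})$ at infinity. So the two partial fraction expansions hold with the coefficients $a(\mu,\lambda)$ and $1/a(\mu,\lambda)$ respectively, and

$$
\sum_{\mu:\ \mu\nearrow\lambda}\frac1{a(\mu,\lambda)}=n. \tag{1.3}
$$

It remains to show that $a(\mu,\lambda)\dim\mu=\dim\lambda/n$. We use induction on $n$.

Suppose that $\mu\nearrow\lambda$ and $\nu\nearrow\lambda$ with $\mu\ne\nu$, which forces $n>1$. Put $c=c(\lambda/\mu)$, $d=c(\lambda/\nu)$ and $\kappa=\mu\cap\nu$. Take residues at $c$ in $G_\kappa=G_\mu\cdot(1-(z-d)^{-2})$ and apply the induction hypothesis:

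$$
\Big(1-\frac1{(c-d)^2}\Big)\,a(\mu,\lambda)\dim\mu=a(\kappa,\nu)\dim\mu=\frac{\dim\mu\,\dim\nu}{(n-1)\dim\kappa}.
$$

The right side is nonzero and symmetric in $\mu,\nu$. Hence $C=a(\mu,\lambda)\dim\mu$ does not depend on $\mu$. By (0.2), equation (1.3) now reads $\dim\lambda/C=n$. ∎

**Definition 1.3.** Fix $n\ge1$ and put $\varepsilon=n^{-1/2}$. From now on $\lambda$ is random with law $M_n$. Given $\lambda$, choose $\mu\nearrow\lambda$ with probability $\dim\mu/\dim\lambda$, and put $s=\varepsilon\,c(\lambda/\mu)$. We rescale both diagrams by the same factor: for $\nu=\lambda$ or $\nu=\mu$, let

$$
\bar\nu(x)=\varepsilon\,\nu(x/\varepsilon),\qquad g_\nu(z)=\varepsilon^{-1}G_\nu(z/\varepsilon).
$$

**Corollary 1.4.** *We have*

$$
\mathbb E\Big[\frac1{z-s}\,\Big|\,\lambda\Big]=z-\frac1{g_\lambda(z)},
\qquad
\mathbb E\Big[\frac1{z-s}\,\Big|\,\mu\Big]=g_\mu(z)=g_\lambda(z)\Big(1-\frac{\varepsilon^2}{(z-s)^2}\Big). \tag{1.4}
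$$

*Proof.* The pair $(\mu,\lambda)$ has probability $\dim\mu\dim\lambda/n!$, so the law of $\lambda$ given $\mu$ is proportional to $\dim\lambda$. It is therefore given by the coefficients in the first formula of Proposition 1.2, which sum to $1$ because $G_\mu\sim1/z$. Now rescale Proposition 1.2 and (1.2). ∎

## §2. The coordinates $Y_k$

The Chebyshev polynomials $u_k$ are defined by $u_k(2\cos\theta)=\sin((k+1)\theta)/\sin\theta$. They are orthonormal for the semicircle law $\sigma(dx)=\frac1{2\pi}\sqrt{4-x^2}\,dx$ on $[-2,2]$.

We substitute $z=w+w^{-1}$ and expand all functions at $w=0$. The generating function of the $u_k$ and its derivative in $w$ give

$$
\frac1{z-x}=\frac{w}{1-xw+w^2}=\sum_{k\ge1}u_{k-1}(x)\,w^k,
\qquad
\frac{w^{-1}-w}{(z-x)^2}=\sum_{k\ge1}k\,u_{k-1}(x)\,w^k. \tag{2.1}
$$

**Definition 2.1.** For $\nu=\lambda$ or $\nu=\mu$, put

$$
\Delta_\nu(x)=\frac{\bar\nu(x)-\Omega(x)}{2\varepsilon},\qquad Y_k(\nu)=k\int_{\mathbb R}u_{k-1}(x)\,\Delta_\nu(x)\,dx .
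$$

The function $\Delta_\nu$ has compact support. We abbreviate $Y_k=Y_k(\lambda)$. Note that $Y_1=0$, since $\bar\lambda$ and $\Omega$ each enclose area $2$ above $|x|$.

**Proposition 2.2.** *We have $g_\lambda(z)=w\,e^{\phi}$, where*

$$
(w^{-1}-w)\,\phi=\varepsilon\sum_{k\ge2}Y_k\,w^k. \tag{2.2}
$$

*Proof.* Let $w>0$ be small. Since $z-2\cos\theta=w^{-1}|1-we^{i\theta}|^2$, the mean of $\log(z-x)$ under the arcsine law is $-\log w$. Together with Definition 1.1 this gives

$$
\log w=-\int\log(z-x)\,\tfrac12\Omega''(dx),\qquad \log g_\lambda(z)=-\int\log(z-x)\,\tfrac12\bar\lambda''(dx).
$$

Subtract, and integrate by parts twice:

$$
\phi=\log\frac{g_\lambda(z)}w=\varepsilon\int\frac{\Delta_\lambda(x)}{(z-x)^2}\,dx .
$$

Now apply the second formula in (2.1). ∎

**Proposition 2.3.** *We have*

$$
Y_k(\lambda)-Y_k(\mu)=\varepsilon k\int_{-1}^1u_{k-1}(s+\varepsilon t)\,(1-|t|)\,dt .
$$

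*Proof.* By (1.1), $\Delta_\lambda(x)-\Delta_\mu(x)=\max(1-|x-s|/\varepsilon,\,0)$. ∎

## §3. The central limit theorem for Young diagrams

**Theorem 3.1 (Kerov's central limit theorem).** *Let $\lambda$ have law $M_n$, and put*

$$
u_k^{(n)}=\frac{\sqrt n}2\int_{\mathbb R}u_k(x)\,\Big(n^{-1/2}\lambda(\sqrt n\,x)-\Omega(x)\Big)\,dx .
$$

*As $n\to\infty$,*

$$
\big\{u_k^{(n)}\big\}_{k\ge1}\ \xrightarrow{\ d\ }\ \Big\{\frac{\xi_{k+1}}{\sqrt{k+1}}\Big\}_{k\ge1}
$$

*in the sense of finite-dimensional distributions. Moreover, each mixed moment of the $u_k^{(n)}$ is a polynomial in $n^{-1/2}$ whose constant term is the corresponding moment of the limit.*

Since $Y_k=k\,u^{(n)}_{k-1}$, we must show that $\{Y_k\}_{k\ge2}$ converges to $\{\sqrt k\,\xi_k\}_{k\ge2}$. The proof comes at the end of the section, after the expansion of (0.3).

To keep track of remainders, assign the degrees

$$
\deg Y_k=k,\qquad \deg s=1,\qquad \deg\varepsilon=0,\qquad \deg w=-1 .
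$$

The symbol $O_d$ stands for a polynomial in $\varepsilon,Y_2,Y_3,\dots$ of degree at most $d$, **with real coefficients independent of $n$**. We write $O_d^s$ if the polynomial may also involve $s$. The same symbols apply to series in $w$: a series is $O_d$ if its coefficient of $w^k$ is $O_{d+k}$ for every $k$. Degrees add under multiplication.

By (2.1) and (2.2), $1/(z-s)=O^s_{-1}$ and $\phi=\varepsilon O_{-1}$. Hence $e^{\pm\phi}=1\pm\phi+\varepsilon^2O_{-2}$. Substituting $g_\lambda=we^\phi$ in (1.4), we get

$$
\mathbb E\Big[\frac1{z-s}\,\Big|\,\lambda\Big]=w+w^{-1}\phi+\varepsilon^2O_{-1}, \tag{3.1}
$$

$$
\mathbb E\Big[\frac1{z-s}\,\Big|\,\mu\Big]=w+w\,\phi+\varepsilon^2O^s_{-3}. \tag{3.2}
$$

**Lemma 3.2.** *If $P=O^s_d$, then $\mathbb E[P\mid\lambda]=\int P\,\sigma(ds)+\varepsilon O_{d+1}$. In particular, $\mathbb E[P\mid\lambda]=O_{d+1}$.*

*Proof.* The right side of (3.1) is $w+\varepsilon O_0$. Its coefficient of $w^{m+1}$ gives

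$$
\mathbb E[u_m(s)\mid\lambda]=\delta_{m,0}+\varepsilon O_{m+1}=\int u_m\,d\sigma+\varepsilon O_{m+1}.
$$

Now write $P=\sum_m O_{d-m}\,u_m(s)$. ∎

**Lemma 3.3.** *Let $D_k=u_{k-1}(s)-\mathbb E[u_{k-1}(s)\mid\mu]$. For $k\ge2$,*

$$
D_k=u_{k-1}(s)+\varepsilon O^s_{k-2},\qquad \mathbb E[D_k\mid\lambda]=\varepsilon Y_k+\varepsilon^2O_{k-1}.
$$

*Proof.* By (2.1) and (3.2),

$$
\sum_{k\ge1}D_kw^k=\frac1{z-s}-w-w\phi+\varepsilon^2O^s_{-3}.
$$

The first claim follows because $w\phi=\varepsilon O_{-2}$. By (3.1) and Lemma 3.2, the conditional expectation of this series given $\lambda$ is $(w^{-1}-w)\phi+\varepsilon^2O_{-1}$. The second claim then follows from (2.2). ∎

**Proposition 3.4.** *Let $F$ be a polynomial of degree $d$ in $Y_2,Y_3,\dots$, and write $\partial_k=\partial/\partial Y_k$. For $k\ge2$,*

$$
\mathbb E[Y_kF]=k\,\mathbb E[\partial_kF]+\varepsilon\,\mathbb E[O_{d+k-1}]. \tag{3.3}
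$$

*Proof.* Write $F(\nu)$ for the value of $F$ at $Y_2(\nu),Y_3(\nu),\dots$. Since $\mathbb E[D_k\mid\mu]=0$, identity (0.3) holds. We condition each of its sides on $\lambda$.

On the left, Lemma 3.3 gives

$$
\mathbb E[F(\lambda)D_k\mid\lambda]=\varepsilon\,Y_kF+\varepsilon^2O_{d+k-1}. \tag{3.4}
$$

On the right, Proposition 2.3 gives $Y_j(\lambda)-Y_j(\mu)=\varepsilon j\,u_{j-1}(s)+\varepsilon^2O^s_{j-1}$. So replacing a factor $Y_j$ by its increment gains a factor $\varepsilon$ and lowers the degree by at least one. Expanding $F(\mu)$ about $\lambda$, we obtain

$$
F(\lambda)-F(\mu)=\varepsilon\sum_j j\,u_{j-1}(s)\,\partial_jF+\varepsilon^2O^s_{d-1}.
$$

Multiply by $D_k$ and use Lemma 3.3:

$$
(F(\lambda)-F(\mu))\,D_k=\varepsilon\sum_j j\,u_{j-1}(s)\,u_{k-1}(s)\,\partial_jF+\varepsilon^2O^s_{d+k-2}.
$$

The sum over $j$ has degree at most $d+k-2$. By Lemma 3.2 and the orthonormality of the $u_j$,

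$$
\mathbb E[(F(\lambda)-F(\mu))D_k\mid\lambda]=\varepsilon k\,\partial_kF+\varepsilon^2O_{d+k-1}. \tag{3.5}
$$

By (0.3), the expressions (3.4) and (3.5) have the same expectation. Divide by $\varepsilon$. ∎

*Proof of Theorem 3.1.* Let $\mathbb E_\infty$ denote expectation when each $Y_k$ is replaced by $\sqrt k\,\xi_k$. Gaussian integration by parts says that $\mathbb E_\infty[Y_kF]=k\,\mathbb E_\infty[\partial_kF]$.

We show by induction on the degree that, for every monomial $P$ in $Y_2,Y_3,\dots$, the expectation $\mathbb E[P]$ is a polynomial in $\varepsilon$ with constant term $\mathbb E_\infty[P]$. This is clear for $P=1$. Otherwise write $P=Y_kF$ and apply (3.3). Every monomial on its right side has smaller degree than $P$. Hence $\mathbb E[P]$ is a polynomial in $\varepsilon$, and its constant term is $k\,\mathbb E_\infty[\partial_kF]=\mathbb E_\infty[P]$.

This proves the assertion about moments. If all mixed moments of a sequence of random vectors converge to those of a Gaussian vector, then the sequence converges to it in distribution [Bil, §§29–30]. ∎

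## §4. Transition measures and characters

This section is not needed for Theorem 3.1. It shows that the other two central limit theorems of [IO] also follow from Proposition 2.2 and Theorem 3.1.

Write $A\approx B$ if $A-B=\varepsilon O_d$ for some $d$. In that case $A-B\to0$ in $L^2$, because all moments of the $Y_k$ are bounded. Square brackets, as in $[w^k]$, denote extraction of a coefficient.

The rescaled *transition measure* $\widehat\lambda$ is the probability measure defined by $\int(z-x)^{-1}\widehat\lambda(dx)=g_\lambda(z)$. Let $t_k=u_k-u_{k-2}$, so that $t_k(2\cos\theta)=2\cos k\theta$. Put $t_k^{(n)}=\sqrt n\int t_k\,d(\widehat\lambda-\sigma)$.

**Corollary 4.1** ([IO, Theorem 8.8]). *We have $\{t^{(n)}_k\}_{k\ge3}\xrightarrow{d}\{\sqrt{k-1}\,\xi_{k-1}\}_{k\ge3}$.*

*Proof.* By (2.1), $\int u_k\,d(\widehat\lambda-\sigma)=[w^{k+1}](g_\lambda-w)$. Since $g_\lambda-w=w\phi+\varepsilon^2O_{-3}$,

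$$
t_k^{(n)}=\varepsilon^{-1}[w^{k+1}]\,(1-w^2)(g_\lambda-w)\ \approx\ \varepsilon^{-1}[w^{k-1}]\,(w^{-1}-w)\phi=Y_{k-1}. \qquad ∎
$$

The equivalence of this statement with Theorem 3.1 was pointed out by Sodin [So].

For $n\ge k$, put $p^\#_k=n(n-1)\cdots(n-k+1)\,\chi^\lambda_{(k,1^{n-k})}/\dim\lambda$. Here $\chi^\lambda_{(k,1^{n-k})}$ is the value on a $k$-cycle of the irreducible character of the symmetric group indexed by $\lambda$.

**Corollary 4.2** ([IO, Theorem 6.1]). *We have $\{n^{-k/2}p^\#_k\}_{k\ge2}\xrightarrow{d}\{\sqrt k\,\xi_k\}_{k\ge2}$.*

*Proof.* Let $f(z)=\prod_{i=1}^n(z-\lambda_i-n+i)$. Frobenius's formula [Ma, Example I.7.7] states that, in the expansion at infinity,

$$
p^\#_k=-\frac1k\,[z^{-1}]\ z(z-1)\cdots(z-k+1)\,\frac{f(z-k)}{f(z)} .
$$

For every diagram with at most $n$ rows, $zf(z-1)/f(z)=1/G_\lambda(z-n)$. Indeed, both sides equal $z-n$ for the empty diagram, and by (1.2) they acquire the same factor when a box is added. Shifting and rescaling $z$, we get the product form of the formula (cf. [Bia]):

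$$
\varepsilon^kp^\#_k=-\frac1{k\varepsilon}\,[z^{-1}]\prod_{j=0}^{k-1}\frac1{g_\lambda(z-j\varepsilon)} .
$$

Since $1/g_\lambda=w^{-1}e^{-\phi}$, the product is a Laurent series in $w$ whose coefficients are polynomials in $\varepsilon$ and the $Y_j$. Modulo $\varepsilon^2$ it equals

$$
w^{-k}-\varepsilon\,\frac{k-1}2\,\frac{d}{dz}w^{-k}-k\,w^{-k}\phi .
$$

Changing variables in the residue gives $[z^{-1}]H=[w^0](w^{-1}-w)H$ for any Laurent series $H$. So the first term contributes $0$ when $k\ge2$. The second contributes $0$ because it is a derivative. The third contributes $-k\varepsilon Y_k$ by (2.2). Thus $\varepsilon^kp^\#_k\approx Y_k$. ∎

## §5. Discussion

The case $k=2$ shows the mechanism with no remainders. Here $Y_2$ is $2/n$ times the sum of the contents of $\lambda$, and

$$
D_2=s,\qquad \mathbb E[s\mid\lambda]=\varepsilon Y_2,\qquad Y_2(\lambda)-Y_2(\mu)=2\varepsilon s .
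$$

With $F=Y_2$, identity (0.3) reads $\mathbb E[Y_2^2]=2\,\mathbb E[s^2]=2(1-1/n)$.

In general, the difference of the two conditional means (3.1) and (3.2) produces the factor $w^{-1}-w$, and by (2.2) this factor singles out the coordinates $Y_k$. Their limits are independent because $s$ is asymptotically semicircular and the $u_k$ are orthogonal for that law.

The earlier proofs known to us reach the shape through an auxiliary structure: characters and their products in [IO, Sn, DF, Ra], or operators on symmetric functions and a Poissonized measure in [Mo]. In [IO] the route requires Frobenius's formula, Lagrange inversion, the structure constants of conjugacy classes, two filtrations, Hermite polynomials and a further combinatorial inversion. Sections 1–3 use none of these, nor the hook formula or any tail estimate.

The usual analytic step in a proof by loop equations is to bound the nonlinear terms. Here that step is replaced by a degree count. The coefficient of $w^{k+1}$ in $\phi^r$ has degree at most $k+1-r$, so every nonlinear term has smaller degree than $Y_k$ and is controlled by the induction.
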